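\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\HH}{\mathcal H}
\newcommand{\I}{\mathcal I}
\newcommand{\LL}{\mathcal L}
\newcommand{\MM}{\mathcal M}
\newcommand{\NN}{\mathcal N}
\newcommand{\s}{\mathfrak s}
\newcommand{\p}{\partial}
\newcommand{\jD}{\langle\D\rangle}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\remark}{\medskip\noindent{\bf Remark} }

\title{\bf The Hochschild Class of the Chern Character\\ Without Smoothness Hypotheses}
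\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how much smoothness Connes' character formula requires. In dimension $p=1$ it requires none. For $p\geq2$ it holds for $QC^1$ spectral triples, and under weaker conditions, but it fails in general, even for commutative Lipschitz regular triples. After a reordering of the factors it holds in every dimension with no smoothness at all. The positive results apply to semifinite and nonunital triples, to all Hochschild cycles, and to all normalised traces on the weak trace class and on the Dixmier--Macaev ideal.
\end{abstract}

\section{Introduction}

Connes' character formula \cite[IV.2.$\gamma$]{C} computes the Chern character of a $p$-dimensional spectral triple $(\A,\HH,\D)$ on a Hochschild cycle $c=\sum a_0\otimes\cdots\otimes a_p$ by means of a singular trace $\varphi$:
\begin{equation}\label{connes}
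\varphi\Big(\sum\Gamma a_0[\D,a_1]\cdots[\D,a_p](1+\D^2)^{-p/2}\Big)=\Ch(c).
\end{equation}
Neither side involves a commutator with $|\D|$, yet the existing proofs assume that several such commutators are bounded. Carey, Phillips, Rennie and Sukochev \cite{CPRS} treated semifinite triples which are $\max\{2,p-2\}$ times quantum differentiable, and left open whether this is necessary. Later work on smooth triples enlarged the class of traces \cite{CRSZ}, and admitted nonunital algebras under a locality condition on the cycle \cite{SZ}.

We settle the question of smoothness. The operator $(1+\D^2)^{-p/2}$ is an integral of $p$-th powers of resolvents of $\D^2$. We show that if these $p$ resolvents are distributed among the $p$ commutators, then the formula holds for every summable spectral triple. Smoothness is needed only to collect the resolvents together again. For $p=1$ there is nothing to collect. For $p\geq2$ one quantum derivative is more than enough, and an example shows that some hypothesis is unavoidable. The same argument removes the locality condition in the nonunital case, and covers all normalised traces on the Dixmier--Macaev ideal.

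Section \ref{BM} fixes the definitions and proves a lemma which evaluates singular traces on dyadic sums. The results are stated in Subsection \ref{statement} and compared with earlier work in Subsection \ref{known}. The rest of Section \ref{MR} contains the proofs, whose main step is a homotopy of Cayley transforms. Invertibility of $\D$ is never assumed. The counterexample is in the Appendix.

\section{Background Material and Preliminary Results}\label{BM}

\subsection{Spectral Triples}

Let $\NN$ be a von Neumann algebra on $\HH$ with a faithful normal semifinite trace $\tau$.

\begin{definition}
A spectral triple $(\A,\HH,\D)$ consists of a $*$-subalgebra $\A\subset\NN$, not necessarily unital, and a self-adjoint operator $\D$ affiliated to $\NN$, such that each $a\in\A$ preserves $\dom\D$ and $[\D,a]$ extends to an operator $\p a\in\NN$. It is even if it is equipped with a self-adjoint unitary $\Gamma\in\NN$ commuting with $\A$ and anticommuting with $\D$. Otherwise it is odd, and we put $\Gamma=1$.
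\end{definition}

Compactness will be imposed through summability. Throughout, $p\geq1$ is an integer with the parity of the triple, and
\[
\jD=(1+\D^2)^{1/2},\qquad V=\jD^{-p},\qquad R_t=(1+t^2\D^2)^{-1},\qquad \B=\A\cup\p\A .
\]
The set $\B$ is closed under adjoints. Let $\delta(X)=[|\D|,X]$, defined on those $X\in\NN$ which preserve $\dom\D$ and for which the commutator is bounded. The triple is $QC^k$ if $\B\subset\dom\delta^k$, smooth if this holds for all $k$, and Lipschitz regular if $\A\subset\dom\delta$.

\subsubsection{Summability}

We write $\mu_s(X)$ for the generalised singular values \cite{FK}, and $\LL^q$ for the ideal of $X\in\NN$ with $\|X\|_q=\tau(|X|^q)^{1/q}<\infty$. H\"older's inequality holds for all $q>0$, and $\|\cdot\|_q^q$ is subadditive for $q\leq1$. The letter $\I$ denotes either the weak trace class or the Dixmier--Macaev ideal,
\[
\LL_{1,\infty}=\{X\in\NN:\mu_s(X)=O(1/s)\},\qquad
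\MM_{1,\infty}=\Big\{X\in\NN:\int_0^x\mu_s(X)\,ds=O(\log x)\Big\},
\]
where $s,x\to\infty$. Elements of $\I$ satisfy $\mu_s=O(s^{-1}\log s)$. The symbol $\lesssim$ hides a constant which may depend on the triple and on the elements of $\A$ involved, but not on the running parameters.

\begin{definition}
The triple is $\I$-summable (in dimension $p$) if $XV\in\I$ for all $X\in\B$. It is weakly $\I$-summable if $|X\jD^{-1}|^p\in\I$ for all $X\in\B$.
\end{definition}

If $1\in\A$, both conditions say that $V\in\I$. The $(p,\infty)$-summable triples of \cite{CPRS} are those with $V\in\LL_{1,\infty}$ when $p>1$, and with $V\in\MM_{1,\infty}$ when $p=1$.

\begin{lemma}\label{power}
An $\I$-summable triple is weakly $\I$-summable. A weakly $\I$-summable triple satisfies, for some $\alpha\in(0,1)$,
\begin{equation}\label{H}
X\jD^{-\alpha}\in\LL^{p+1}\qquad\text{for all }X\in\B .
\end{equation}
\end{lemma}

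\begin{proof}
Let $0\leq B\leq1$ and $0<\alpha\leq1$. Cutting the spectrum of $B$ at $\lambda>0$ gives $\mu_s(XB^\alpha)\leq\lambda^{\alpha-1}\mu_s(XB)+\|X\|\lambda^\alpha$. Letting $\lambda$ decrease to $\mu_s(XB)$, we get $\mu_s(XB^\alpha)\leq(1+\|X\|)\mu_s(XB)^\alpha$. For the first claim take $B=V$ and $\alpha=1/p$. For the second take $B=\jD^{-1}$ and any $\alpha\in(p/(p+1),1)$.
\end{proof}

\subsection{Hochschild Cohomology and the Chern Character}\label{hoch}

A Hochschild $p$-cycle is a finite sum $c=\sum a_0\otimes\cdots\otimes a_p$ with $bc=0$, where
\[
b(a_0\otimes\cdots\otimes a_p)=\sum_{j=0}^{p-1}(-1)^ja_0\otimes\cdots\otimes a_ja_{j+1}\otimes\cdots\otimes a_p+(-1)^pa_pa_0\otimes a_1\otimes\cdots\otimes a_{p-1}.
\]
A summation sign without an index will always run over the terms of $c$. The coboundary of a multilinear map $f:\A^{n-1}\to\NN$ (an element of $\NN$, if $n=1$) is
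\[
(bf)(a_1,\dots,a_n)=a_1f(a_2,\dots,a_n)+\sum_{j=1}^{n-1}(-1)^jf(\dots,a_ja_{j+1},\dots)+(-1)^nf(a_1,\dots,a_{n-1})a_n .
\]
This $b$ is a graded derivation for the cup product, it annihilates derivations, and $(bX)(a)=-[X,a]$ for $X\in\NN$. Comparing the two formulae shows that, for a $p$-cycle $c$,
\begin{equation}\label{cycle}
\sum a_0\,(bf)(a_1,\dots,a_p)=(-1)^p\sum\,[a_0f(a_1,\dots,a_{p-1}),a_p].
\end{equation}

To define the Chern character we use the usual double \cite{CPRS,SZ}. On $\HH\oplus\HH$ replace $a$ by $a\oplus0$, $\D$ by $\D\oplus(-\D)$ and, in the even case, $\Gamma$ by $\Gamma\oplus(-\Gamma)$. Fix $m\geq0$ and let $F=F_m$, where, in terms of the original $\D$ and its kernel projection $\Pi$,
\[
F_m=\D_m|\D_m|^{-1},\quad \D_m=\begin{pmatrix}\D&m\\ m&-\D\end{pmatrix}\quad(m>0),\qquad
F_0=\begin{pmatrix}\sgn\D&\Pi\\ \Pi&-\sgn\D\end{pmatrix}.
\]
Then $F$ is a self-adjoint unitary commuting with $|\D|$, and it is odd if the triple is even. On the double, $\D F+F\D$ is a function of $|\D|$, equal to $2\D^2(\D^2+m^2)^{-1/2}$ for $m>0$ and to $2|\D|$ for $m=0$. In particular
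\begin{equation}\label{anti}
0\leq\D F+F\D\leq2|\D| .
\end{equation}

\begin{lemma}\label{Fa}
If \eqref{H} holds and $0\leq\eta<1-\alpha$, then $[F,a]\jD^\eta\in\LL^{p+1}$ for all $a\in\A$.
\end{lemma}

\begin{proof}
For $m>0$ we have
\[
[F_m,a]=-\frac1\pi\int_{\mathbb R}(\D_m-i\lambda)^{-1}[\D_m,a](\D_m-i\lambda)^{-1}\,d\lambda .
\]
Here $\jD^{-\alpha}[\D_m,a]\in\LL^{p+1}$, and $\|(\D_m-i\lambda)^{-1}\jD^\kappa\|\lesssim(1+|\lambda|)^{\kappa-1}$ for $0\leq\kappa\leq1$. After multiplication by $\jD^\eta$ the integrand is therefore $O((1+|\lambda|)^{\alpha+\eta-2})$, both in $\LL^{p+1}$ and in norm. This is integrable.

For $m=0$ write $F_0-F_1=B(\D+i)^{-1}$, with $B$ bounded and commuting with $|\D|$. Since $1-\eta>\alpha$, the operator $aB(\D+i)^{-1}\jD^\eta$ lies in $\LL^{p+1}$. So does $B(\D+i)^{-1}a\jD^\eta$, because $(\D+i)^{-1}a=(a-(\D+i)^{-1}\p a)(\D+i)^{-1}$.
\end{proof}

The Chern character is the cyclic cocycle \cite[IV.1]{C}
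\[
\Ch(a_0\otimes\cdots\otimes a_p)=\tfrac12\tau\big(\Gamma F[F,a_0][F,a_1]\cdots[F,a_p]\big).
\]
We omit the normalising constant $\lambda_p$ of \cite{C,CPRS}, which would multiply both sides of \eqref{connes}. If $\D$ is invertible and $m=0$, this is the usual cocycle of $(\HH,\sgn\D)$. Proposition \ref{key} will show that its value on a Hochschild cycle does not depend on $m$.

\subsection{Singular Traces and Dyadic Sums}\label{traces}

Associate to $\I$ the sequence space
\[
\s=\ell^\infty\quad\text{if }\I=\LL_{1,\infty},\qquad
\s=\Big\{(d_n)_{n\geq0}:\sum_{n\leq K}|d_n|=O(K)\Big\}\quad\text{if }\I=\MM_{1,\infty}.
\]
An operator $A\in\NN$ lies in $\I$ exactly when $(2^n\mu_{2^n}(A))\in\s$. For $0\leq A\in\I$ put $\sigma_N(A)=\int_0^{2^N}\mu_s(A)\,ds$. Extend $\sigma_N$ to $\I$ through the positive and negative parts of the real and imaginary parts. Let $(\Delta d)_n=d_{n+1}-d_n$.

\begin{definition}
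A normalised trace on $\I$ is a functional
\[
\varphi_\theta(A)=\theta(\Delta\sigma(A))/\log2,
\]
where $\theta$ is any linear functional on $\s$, continuous or not, with $\theta(1)=1$ and $\theta\circ\Delta=0$. We call it positive if $\theta$ is positive.
\end{definition}

For $A,B\geq0$ one has $\sigma_N(A+B)\leq\sigma_N(A)+\sigma_N(B)\leq\sigma_{N+1}(A+B)$ \cite[Theorems 3.3.3 and 3.3.4]{LSZ}. So $\sigma$ is additive modulo $\s$, and $\varphi_\theta$ is linear. It is unitarily invariant, hence a trace, and it vanishes on $\LL^1$.

For $\NN=\B(\HH)$, Pietsch's correspondence says that the $\varphi_\theta$ are \emph{all} the traces on $\I$ which take the value $1$ on $\mathrm{diag}(1,\frac12,\frac13,\dots)$. See \cite{Pi}, and also \cite{SSUZ} for $\LL_{1,\infty}$ and \cite{LU} for the semifinite version.

Dixmier traces belong to this class. Let $\omega$ be a dilation invariant state on $L^\infty(0,\infty)$ which extends the limit at infinity, for instance a Dixmier functional in the sense of \cite{CPRS}. Put $N(x)=\lfloor\log_2x\rfloor$ for large $x$. If $d\in\s$, then the average of $L$ consecutive dyadic dilates of $|d_{N(x)}|/\log x$ has upper limit $O(1/L)$. Hence
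\begin{equation}\label{omega}
\omega\big(|d_{N(x)}|/\log x\big)=0\qquad(d\in\s).
\end{equation}
It follows that the Dixmier trace is $\tau_\omega(A)=\omega(\sigma_{N(x)}(A)/\log x)$. This is $\varphi_\theta(A)$ for the positive functional $\theta(d)=\omega\big(N(x)^{-1}\sum_{n<N(x)}d_n\big)$.

The next lemma is a variant of Pietsch's dyadic representations, with a bound in $\LL^r$ in place of a bound on the rank.

\begin{lemma}\label{dyadic}
Let $0<r<1$ and $0\leq(w_n)\in\s$, and suppose that $A_n\in\NN$, $n\geq0$, satisfy
\begin{equation}\label{adm}
\|A_n\|\lesssim2^{-n},\qquad\|A_n\|_r^r\lesssim2^{n(1-r)}w_n .
\end{equation}
Then $A=\sum_nA_n$ lies in $\I$, and there are integers $0\leq k(N)\leq N$ with $(2^{N-k(N)})\in\s$ such that
\begin{equation}\label{raw}
\sigma_N(A)=\sum_{n<k(N)}\tau(A_n)+O(2^{N-k(N)}).
\end{equation}
If $(\tau(A_n))$ is bounded, then $\varphi_\theta(A)=\theta\big((\tau(A_n))\big)/\log2$. In particular, if $\tau(A_n)-z\log2$ is summable, then every normalised trace takes the value $z$ on $A$.
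\end{lemma}

\begin{proof}
By taking real and imaginary parts we may assume that the $A_n$ are self-adjoint. Put
\[
Y_k=\sum_{n<k}A_n,\qquad e_k=\sum_{n<k}2^{-(1-r)(k-n)}w_n .
\]
Then $(e_k)\in\s$, $\|A-Y_k\|\lesssim2^{-k}$ and $\|Y_k\|_r^r\lesssim2^{k(1-r)}e_k$. Let $k(N)$ be the largest $k\leq N$ with $2^ke_k\leq2^N$. It exists because $e_0=0$.

If $k=k(N)<N$, maximality gives $2^{N-k}<2e_{k+1}$. Thus $2^{N-k(N)}$ is bounded when $(e_k)$ is. In general, the sum of $2^{N-k}$ over all $N>k$ with $k(N)=k$ is at most $4e_{k+1}$, and so
\[
\sum_{N\leq K}2^{N-k(N)}\leq K+1+4\sum_{k\leq K}e_k .
\]
Hence $(2^{N-k(N)})\in\s$ in both cases.

Now let $k=k(N)$. We have $\mu_s(Y_k)\leq s^{-1/r}\|Y_k\|_r\lesssim2^{-k}(2^N/s)^{1/r}$. Therefore $2^N\mu_{2^N}(A)\lesssim2^{N-k}$, and $A\in\I$. Moreover
\[
|\tau(Y_k)-\sigma_N(Y_k)|\leq2\int_{2^N}^\infty\mu_s(Y_k)\,ds\lesssim2^{N-k}.
\]
The min-max principle gives $|\mu_s(A_\pm)-\mu_s((Y_k)_\pm)|\leq\|A-Y_k\|$, so $|\sigma_N(A)-\sigma_N(Y_k)|\lesssim2^{N-k}$. This proves \eqref{raw}.

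If $(\tau(A_n))$ is bounded, \eqref{raw} shows that $\sigma_N(A)-\sum_{n<N}\tau(A_n)$ belongs to $\s$, and we apply $\theta\circ\Delta$. Finally, $\theta$ vanishes on summable sequences, since they lie in $\Delta\ell^\infty$.
\end{proof}

\section{The Hochschild Class of the Chern Character}\label{MR}

\subsection{Statement of the Main Result}\label{statement}

Let $Q_\lambda=(\lambda^2+1+\D^2)^{-1}$ and $\kappa_p=2/\mathrm B(\frac p2,\frac p2)$, where $\mathrm B$ is the beta function. Then $V=\kappa_p\int_0^\infty Q_\lambda^p\,\lambda^{p-1}d\lambda$. For a $p$-chain $c$ define
\begin{align*}
\Omega(c)&=\sum\Gamma a_0\,\p a_1\cdots\p a_p,\\
T(c)&=\kappa_p\sum\int_0^\infty\Gamma\,\p a_1Q_\lambda\,\p a_2Q_\lambda\cdots\p a_pQ_\lambda\,a_0\;\lambda^{p-1}d\lambda .
\end{align*}
The integral converges in norm. Up to the position of $a_0$, which a trace does not see, $T(c)$ is $\Omega(c)V$ with the resolvents distributed among the commutators.

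\begin{theorem}\label{main}
Let $(\A,\HH,\D)$ be weakly $\I$-summable in dimension $p$. For every Hochschild $p$-cycle $c$ the operator $T(c)$ lies in $\I$, and for every normalised trace $\varphi$ on $\I$
\[
\varphi(T(c))=\Ch(c).
\]
\end{theorem}

\begin{theorem}\label{classical}
Let $(\A,\HH,\D)$ be $\I$-summable in dimension $p$, and let $\varphi$ be a normalised trace on $\I$. Then
\[
\varphi(\Omega(c)V)=\Ch(c)\qquad\text{for every Hochschild $p$-cycle }c,
\]
provided that any one of the following holds.
\begin{enumerate}
\item[1)] $p=1$.
\item[2)] For each $a\in\A$ there is $\eta>0$ with $\|[R_t,\p a]\|=O(t^\eta)$ as $t\to0$. This is the case if $\p\A\subset\dom\delta$, and also if $\A\subset\dom\delta^2$.
\item[3)] $\I=\LL_{1,\infty}$, $\varphi$ is positive, and $\varphi(Y[V,\p a])=0$ for all $Y\in\NN$ and $a\in\A$.
\end{enumerate}
\end{theorem}

\remark When $V\in\LL_{1,\infty}$, condition 3) says that the noncommutative integral $Y\mapsto\varphi(YV)$ is a hypertrace for the one-forms $\p a$. The corresponding property of $\A$ itself is automatic for Dixmier traces \cite{CGS}. We do not claim that 2) or 3) is necessary for an individual triple, but they cannot simply be omitted.

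\begin{theorem}\label{counter}
For every $p\geq2$ there is a Lipschitz regular spectral triple, with $\NN=\B(\HH)$, $\A$ commutative and unital, $\D$ invertible and $V\in\LL_{1,\infty}$, which has a Hochschild $p$-cycle $c$ such that
\[
\Ch(c)=0,\qquad\varphi(\Omega(c)V)\neq0\quad\text{for every normalised trace }\varphi .
\]
There is also such a triple, with a cycle $c$, for which $\tau_\omega(\Omega(c)V)$ depends on $\omega$.
\end{theorem}

The last two theorems together answer the question raised in \cite{CPRS}.

\begin{corollary}
Let $j,k\geq0$. Formula \eqref{connes} holds for all $(p,\infty)$-summable triples with $\A\subset\dom\delta^j$ and $\p\A\subset\dom\delta^k$ if and only if $p=1$, or $j\geq2$, or $k\geq1$. In particular $QC^1$ suffices for all $p$, and $QC^0$ suffices exactly when $p=1$.
\end{corollary}

\begin{corollary}
Under the hypotheses of Theorem \ref{main}, the cochain $\varphi\circ T$ is a Hochschild cocycle cohomologous to $\Ch$, and $T(c)$ is measurable for every cycle $c$. If $\NN=\B(\HH)$ and $\I=\LL_{1,\infty}$, the eigenvalues of $T(c)$, ordered by decreasing modulus, satisfy
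\[
\sum_{k\leq n}\lambda_k(T(c))=\Ch(c)\log n+O(1).
\]
The same statements hold for $\Omega(c)V$ in cases 1) and 2) of Theorem \ref{classical}.
\end{corollary}

Indeed, a cochain which vanishes on all cycles factors through $b$, and so is a coboundary in the algebraic Hochschild complex. Measurability means that all Dixmier traces agree. For the last formula we use that an operator in $\LL_{1,\infty}(\B(\HH))$ has the value $z$ under all normalised traces if and only if its eigenvalue sums are $z\log n+O(1)$; see \cite{KLPS} and \cite[Section 2.3]{CRSZ}.

Although \eqref{connes} can fail, the lower bound on the volume which it implies is always true.

\begin{corollary}\label{lower}
If $V\in\I$, then for every Hochschild $p$-cycle $c$ and every Dixmier trace,
\[
|\Ch(c)|\leq\tau_\omega(V)\sum\|a_0\|\,\|\p a_1\|\cdots\|\p a_p\| .
\]
\end{corollary}

\subsection{What was previously known}\label{known}

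Formula \eqref{connes} is due to Connes \cite{C}. A detailed proof appears in \cite{GVF}, and a semifinite version for invertible $\D$ in \cite{BF}. The main theorem of \cite{CPRS} concerns Dixmier traces and $QC^{\max\{2,p-2\}}$ semifinite triples with $\tau$-compact resolvent. A gap in its case $p=1$ is pointed out in \cite{CRSZ}.

Carey, Rennie, Sukochev and Zanin \cite{CRSZ} obtained the formula for smooth triples in $\B(\HH)$, with all normalised traces on $\LL_{1,\infty}$ and with Dixmier traces on $\MM_{1,\infty}$. They remark that their method extends to the semifinite setting and to the smoothness assumed in \cite{CPRS}.

Sukochev and Zanin \cite[Theorem 1.2.5]{SZ} proved it for nonunital $\LL_{1,\infty}$-summable triples in $\B(\HH)$ under three further assumptions. The triple is smooth; the estimate $\|\delta^k(X)(\D+i\lambda)^{-p-1}\|_1=O(\lambda^{-1})$ holds for all $k\geq0$ and $X\in\B$; and the cycle is local, meaning that some positive element of $\A$ is a left unit for all the $a_0$. A different nonunital version, again for smooth triples, is given in \cite{CR}; its Dixmier trace form also restricts the cycle. For the separate problems of Weyl laws and the integration formula, regularity has recently been removed by Ponge \cite{Po}.

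The present paper goes beyond these results in four ways.

1) Theorem \ref{main} identifies the Hochschild class with no smoothness.

2) For the formula in its original form, the smoothness is reduced to the least possible order, and Theorem \ref{counter} shows that it cannot be reduced to zero.

3) In the nonunital case, neither locality nor the trace norm estimate is needed.

4) On $\MM_{1,\infty}$ the formula holds for all normalised traces, and not only for Dixmier traces.

\medskip
Several ideas in the proof have earlier sources. Proposition \ref{key} is a resolvent analogue, in top Hochschild degree, of the transgression formula of Connes and Moscovici \cite{CM}. Cochains with interlaced resolvents were used by Higson \cite{Hi} and in \cite{CPRS2,CR}. Writing character forms through the Cayley transform goes back to Quillen \cite{Q}. Unlike the arguments of \cite{GVF,CPRS,CRSZ}, ours never splits $\p a$ into terms containing $\delta(a)$ and $[F,a]$. That splitting is what leads to higher commutators with $|\D|$.

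\subsection{Functional Calculus Preliminaries}

The substitution $\lambda^2+1=t^{-2}$ gives
\[
V=\int_0^1t^pR_t^p\,d\nu(t),\qquad T(c)=\sum\int_0^1t^p\,\Gamma\,\p a_1R_t\cdots\p a_pR_t\,a_0\,d\nu(t),
\]
where $d\nu(t)=\kappa_p(1-t^2)^{p/2-1}dt/t$. Let $t_n=2^{-n/p}$ and $J_n=[t_{n+1},t_n]$. Let $V_n$ and $T_n$ be the contributions of $J_n$ to these two integrals, and put
\[
S_n=\sum\Gamma\,\p a_1\cdots\p a_p\,V_n\,a_0 .
\]
Note that
\begin{equation}\label{nu}
\nu(J_n)=\frac{\kappa_p}{p}\log2+O(t_n^2),\qquad R_t\leq4R_{t_n}\quad(t\in J_n).
\end{equation}
We fix the exponents $q=p+\frac12$, $\beta=q/p>1$ and $r=q/(p+1)<1$.

\begin{lemma}\label{pieces}
Let the triple be weakly $\I$-summable, and let $c$ be a $p$-chain. There is $0\leq(w_n)\in\s$ such that $(T_n)$ satisfies \eqref{adm} and
\begin{equation}\label{XR}
\|XR_t^{1/2}\|_q^q\lesssim2^nw_n\qquad(t\in J_n)
\end{equation}
whenever $X$ is one of the $a_j$ or $\p a_j$ occurring in $c$, or the adjoint of one. If the triple is $\I$-summable, $(w_n)$ may be chosen so that $(S_n)$ also satisfies \eqref{adm}. If $V\in\I$, the same is true of $(V_n)$.
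\end{lemma}

\begin{proof}
Let $W(s)$ be the sum of $\mu_s(X\jD^{-1})^p$ over the finitely many $X$ in question. In the $\I$-summable case add the functions $\mu_s(XV)$, and if $V\in\I$ add $\mu_s(V)$. Put
\[
w_n=2^{-n}\int_0^\infty\min\{1,2^nW(s)\}^\beta\,ds .
\]
If $W(s)\lesssim1/s$, then $(w_n)$ is bounded. If $\I=\MM_{1,\infty}$, summing two geometric series gives, for $K\geq1$,
\[
\sum_{n\leq K}w_n\lesssim\int_0^\infty W\min\{1,2^KW\}^{\beta-1}\,ds\leq\int_0^{4^K}W\,ds+2^{K(\beta-1)}\int_{4^K}^\infty W^\beta\,ds\lesssim K .
\]
So $(w_n)\in\s$. Since $R_t\leq\min\{1,t^{-2}\jD^{-2}\}$ for $t\leq1$, we have $\mu_s(XR_t^{1/2})^p\lesssim\min\{1,2^nW(s)\}$ on $J_n$. This gives \eqref{XR}.

The norms of $T_n$, $S_n$ and $V_n$ are clearly $O(2^{-n})$. As $\LL^r$ is not locally convex, we remove one factor from the integral before estimating. Each term of $T_n$ equals
\[
\Big(\int_{J_n}t^p\,\Gamma\,\p a_1R_t\cdots\p a_pR_tR_{t_n}^{-1/2}\,d\nu(t)\Big)\,R_{t_n}^{1/2}a_0 .
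\]
By \eqref{nu} and \eqref{XR} the integrand, and hence the integral, has norm $O(2^{-n}(2^nw_n)^{p/q})$ in the Banach space $L^\beta(\NN,\tau)$. The last factor has $\LL^q$-norm $O((2^nw_n)^{1/q})$. H\"older's inequality gives $\|T_n\|_r^r\lesssim2^{n(1-r)}w_n$.

Next, $V_n=R_{t_n}^{p/2}B_nR_{t_n}^{p/2}$ with $\|B_n\|\lesssim2^{-n}$. In the $\I$-summable case $\mu_s(XR_{t_n}^{p/2})\lesssim\min\{1,2^nW(s)\}$, so $\|XR_{t_n}^{p/2}\|_\beta^\beta\lesssim2^nw_n$. Using this for $X=\p a_p$ and $X=a_0^*$, we get $\|S_n\|_{\beta/2}^{\beta/2}\lesssim2^{n(1-\beta/2)}w_n$. Since $\beta/2\leq r$ and $\|S_n\|\lesssim2^{-n}$, the bound \eqref{adm} follows. If $V\in\I$, the same argument with $X=1$ applies to $V_n$.
\end{proof}

The following lemma is the only place where $\delta$ is used.

\begin{lemma}\label{smooth}
Let $a\in\A$. If $\p a\in\dom\delta$, then $\|[R_t,\p a]\|=O(t)$. If $a\in\dom\delta^2$, then $\|[R_t,\p a]\|=O(t^{1/3})$.
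\end{lemma}

\begin{proof}
Write $X(s)=e^{is|\D|}Xe^{-is|\D|}$. From $R_t=\frac12\int_{\mathbb R}e^{-|s|}e^{ist|\D|}ds$ we see that
\begin{equation}\label{lip}
\|X(s)-X\|\leq C|s|\ \text{ for all }s\quad\Longrightarrow\quad\|[R_t,X]\|\leq Ct .
\end{equation}
This proves the first claim.

For the second, let $a'=\frac1{2h}\int_{-h}^ha(s)\,ds$, a weak integral, and let $a''=a-a'$. Since $e^{is|\D|}$ commutes with $\D$, we have $\p a'=\frac1{2h}\int_{-h}^h(\p a)(s)\,ds$. This operator satisfies the hypothesis of \eqref{lip} with $C=\|\p a\|/h$. By Taylor's formula, $\|a''\|\leq h^2\|\delta^2(a)\|$ and $\|\delta(a'')\|\leq h\|\delta^2(a)\|$. Therefore
\[
\|\p a''\,R_t\|\leq\||\D|a''R_t\|+\|a''\D R_t\|\leq\|\delta(a'')\|+\|a''\|/t\lesssim h+h^2/t .
\]
The same bound holds for $R_t\,\p a''$, by taking adjoints. Thus $\|[R_t,\p a]\|\lesssim t/h+h+h^2/t$, and we take $h=t^{2/3}$.
\end{proof}

\subsection{From the Chern Character to a Product of Resolvents}

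The goal of this subsection is the following asymptotic formula. It needs no hypothesis other than \eqref{H}.

\begin{proposition}\label{key}
Assume \eqref{H}, and let $0<\eta<1-\alpha$. For every Hochschild $p$-cycle $c$ and $0<t\leq1$,
\[
t^p\sum\tau\big(\Gamma\,\p a_1R_t\cdots\p a_pR_t\,a_0\big)=\frac p{\kappa_p}\Ch(c)+O(t^\eta).
\]
\end{proposition}

We work on the double of Subsection \ref{hoch}, which does not change the left side. We also need a grading $\varepsilon$ which commutes with $\A$ and anticommutes with $\D$ and $F$. If $p$ is even, take $\varepsilon=\Gamma$. If $p$ is odd, tensor with $M_2(\mathbb C)$ and its normalised trace. With $J=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, replace $a,\D,F,\Gamma$ by $a\otimes1$, $\D\otimes J$, $F\otimes J$, $1\otimes J$, and put $\varepsilon=1\otimes\mathrm{diag}(1,-1)$. Both sides of the proposition contain an even number of factors $J$, so they are unchanged. In this case $\Gamma$ commutes with $\A$, $\D$ and $F$, and anticommutes with $\varepsilon$.

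For $y\geq0$ put
\[
G=t\D+yF,\qquad u=(1-iG)^{-1},\qquad R=uu^*=(1+G^2)^{-1},\qquad\rho=(1+y^2)^{1/2},
\]
and let $X_j=[G,a_j]=t\,\p a_j+y[F,a_j]$. The operator $u$ commutes with $|\D|$. By \eqref{anti}, $R$ is a function of $|\D|$, and
\begin{equation}\label{G2}
t^2\D^2\leq G^2-y^2\leq t^2\D^2+2ty|\D| .
\end{equation}
Hence $1+G^2\geq\frac12(\rho^2+t^2\jD^2)\geq\frac12\rho^{2-2\alpha}(t\jD)^{2\alpha}$. With \eqref{H} and Lemma \ref{Fa} this gives
\begin{equation}\label{size}
\|XR^{1/2}\|_{p+1}\lesssim t^{-\alpha}\rho^{\alpha-1}\quad(X\in\B),\qquad\|X_jR^{1/2}\|_{p+1}\lesssim1 .
\end{equation}
The same bounds hold with $u$ or $u^*$ in place of $R^{1/2}$, on either side.

In the nonunital case we shall meet commutators whose two halves need not be trace class. The next lemma deals with them.

\begin{lemma}\label{cancel}
Let $Y=\sum_i[Z_iu,x_i]$ be a finite sum with $Z_i\in\LL^{(p+1)/p}$ and $x_i\in\A$. If $Y\in\LL^1$, then $\tau(Y)=0$.
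\end{lemma}

\begin{proof}
Let $E$ be the spectral projection of $|\D|$ for $[0,\lambda]$. It commutes with $u$, and both $Ex_i$ and $ux_i$ lie in $\LL^{p+1}$. So $\tau(Ex_iZ_iu)=\tau(Z_iuEx_i)=\tau(Eux_iZ_i)$, and
\[
\tau(EY)=\sum_i\big(\tau(EZ_iux_i)-\tau(Eux_iZ_i)\big).
\]
Each of $Y$, $Z_iux_i$ and $ux_iZ_i$ is trace class. Letting $\lambda\to\infty$ gives $\tau(Y)=\sum_i\tau([Z_i,ux_i])=0$.
\end{proof}

\begin{lemma}\label{vary}
For fixed $t\in(0,1]$ and a Hochschild $p$-cycle $c$, the function
\[
\psi(y)=\sum\tau\big(\Gamma X_1R\cdots X_{p-1}R\,X_p\,ua_0u^*\big)
\]
is continuously differentiable on $[0,\infty)$, and
\[
\psi'(y)=2\sum\sum_{k=0}^p(-1)^k\,\tau\big(\Gamma X_0R\cdots X_{k-1}R\;X_kR^2F\;X_{k+1}R\cdots X_pR\big).
\]
\end{lemma}

\begin{proof}
Consider the Cayley transform $2u-1$ of $G$, and put
\[
P=\varepsilon(2u-1),\qquad\gamma=\Gamma\varepsilon^{p+1},\qquad da=[P,a].
\]
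Since $\varepsilon u=u^*\varepsilon$, the operator $P$ is a self-adjoint unitary, and $Pu^*=u^*\varepsilon$. The operator $\gamma$ commutes with $\A$, and $\gamma P=(-1)^pP\gamma$. Writing a dot for the derivative in $y$, we have
\[
da=2i\,u^*\varepsilon[G,a]u,\qquad\dot P=2i\,u^*\varepsilon Fu .
\]
Both anticommute with $P$, because $P^2=1$. If $Y_1,\dots,Y_n$ anticommute with $\varepsilon$ and $n-p$ is even, moving the factors $\varepsilon$ to the left gives
\begin{equation}\label{prod}
\gamma P\prod_{j=1}^n(2i\,u^*\varepsilon Y_ju)=\varpi_n\,u^*\Gamma Y_1RY_2\cdots RY_nu,\qquad\varpi_n=(2i)^n(-1)^{n(n-1)/2}.
\end{equation}
Note that $\varpi_{p+2}=4\varpi_p$. The case $n=p$ shows that
\[
\varpi_p\psi=\sum\tau(\gamma a_0P\,da_1\cdots da_p).
\]

By the resolvent identity, $a_0u^*$ and $X_ju$ are continuously differentiable functions of $y$ in $\LL^{p+1}$. Consequently $\psi$ is continuously differentiable, and both $da$ and its derivative $[\dot P,a]$ lie in $u^*\LL^{p+1}$. For $0\leq k\leq p$, and $1\leq k\leq p$ respectively, put
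\[
\omega_k=da_1\cdots da_k\,\dot P\,da_{k+1}\cdots da_p,\qquad
\omega_k'=P\,da_1\cdots da_{k-1}[\dot P,a_k]\,da_{k+1}\cdots da_p .
\]
These lie in $u^*\LL^{(p+1)/p}$. Thus $a_0\omega_k$ and $a_0\omega_k'$ are trace class, and
\begin{equation}\label{leibniz}
\varpi_p\psi'=\sum\tau(\gamma a_0\omega_0)+\sum\sum_{k=1}^p\tau(\gamma a_0\omega'_k).
\end{equation}

We now use that $c$ is a cycle. For $1\leq k\leq p$ let
\[
f_k(a_1,\dots,a_{p-1})=P\,da_1\cdots da_{k-1}\,\dot P\,da_k\cdots da_{p-1}.
\]
The Leibniz rule for $b$ gives $(bf_k)(a_1,\dots,a_p)=-\omega_k+(-1)^k\omega_k'$. Up to constants and factors $\varepsilon$, the operator $a_0f_k(a_1,\dots,a_{p-1})$ is
\[
(a_0u^*)(X_1R)\cdots(X_{k-1}R)\,F\,(RX_k)\cdots(RX_{p-1})\,u .
\]
The $p$ bracketed factors lie in $\LL^{p+1}$, so this operator belongs to $\LL^{(p+1)/p}u$. By \eqref{cycle} and Lemma \ref{cancel},
\[
\sum\tau(\gamma a_0\omega_k')=(-1)^k\sum\tau(\gamma a_0\omega_k).
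\]
So \eqref{leibniz} becomes $\varpi_p\psi'=\sum\sum_{k=0}^p(-1)^k\tau(\gamma a_0\omega_k)$.

Finally we conjugate by $P$. Since $\omega_kP=(-1)^{p+1}P\omega_k$ and $Pa_0P=a_0-P\,da_0$,
\[
\tau(\gamma a_0\omega_k)=(-1)^p\tau(\gamma Pa_0\omega_kP)=-\tau(\gamma Pa_0P\omega_k)=-\tau(\gamma a_0\omega_k)+\tau(\gamma P\,da_0\,\omega_k).
\]
Hence $\tau(\gamma a_0\omega_k)=\frac12\tau(\gamma P\,da_0\,\omega_k)$. Apply \eqref{prod} with $n=p+2$ to the operators $X_0,\dots,X_k,F,X_{k+1},\dots,X_p$, and move the initial $u^*$ to the end under the trace. As $RFR=R^2F$, this gives the stated formula.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
By \eqref{size}, $|\psi(y)|\lesssim t^{-\alpha}\rho^{\alpha-1}$, which tends to $0$ as $y\to\infty$. So $\psi(0)=-\int_0^\infty\psi'(y)\,dy$.

We compare $\psi'$ with the value it would have at $t=0$. For $l=1,2$, \eqref{G2} gives
\[
0\leq\rho^{-2l}-R^l\lesssim\rho^{-2l}\min\{1,t|\D|\}\leq\rho^{-2l}(t\jD)^\eta .
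\]
Using \eqref{size} for the term $t\,\p a_j$ and Lemma \ref{Fa} for the term $y[F,a_j]$, we obtain
\[
\big\|X_jR^l-y\rho^{-2l}[F,a_j]\big\|_{p+1}\lesssim t^\eta\rho^{1-2l},\qquad\|X_jR^l\|_{p+1}\lesssim\rho^{1-2l}.
\]
Make these replacements in Lemma \ref{vary}, and move $F$ to the left past $k+1$ commutators, with each of which it anticommutes. All $p+1$ terms then agree, and
\[
\psi'(y)=-4(p+1)\frac{y^{p+1}}{(1+y^2)^{p+2}}\Ch(c)+O(t^\eta\rho^{-p-3}).
\]
Since $4(p+1)\int_0^\infty y^{p+1}(1+y^2)^{-p-2}dy=\frac p2\mathrm B(\frac p2,\frac p2)=p/\kappa_p$, it follows that
\[
\psi(0)=\frac p{\kappa_p}\Ch(c)+O(t^\eta).
\]
At $y=0$ we have $X_j=t\,\p a_j$, $R=R_t$ and $ua_0u^*=R_ta_0+itR_t\,\p a_0\,u^*$. The first of these two terms produces the left side of the proposition. By \eqref{size}, the second contributes $O(t^{(p+1)(1-\alpha)})$ to $\psi(0)$.
\end{proof}

\remark In \cite{SZ} the parities of $p$ and of the triple may differ. Proposition \ref{key}, and with it Theorems \ref{main} and \ref{classical}, remain true in that case, with $\Ch=0$. If $p$ is odd and $\Gamma$ is a grading, all the operators under the traces are odd. If $p$ is even and $\Gamma=1$, take $y=0$ and $f(a_1,\dots,a_{p-1})=u^*[u,a_1][u^*,a_2]\cdots[u,a_{p-1}]$. Then $\psi(0)=-\sum\tau(a_0(bf)(a_1,\dots,a_p))$, which vanishes by \eqref{cycle} and Lemma \ref{cancel}.

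\subsection{Identification of the Hochschild Class}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{pieces}, Lemma \ref{dyadic} applies to $T(c)=\sum_nT_n$. By Lemma \ref{power}, Proposition \ref{key} and \eqref{nu},
\begin{equation}\label{tauT}
\tau(T_n)=\Ch(c)\log2+O(t_n^\eta).
\end{equation}
The error is summable, so $\varphi(T(c))=\Ch(c)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{lower}]
Let $C=\sum\|a_0\|\|\p a_1\|\cdots\|\p a_p\|$. H\"older's inequality, with each $R_t$ in $\LL^p$, gives $|\tau(T_n)|\leq C\tau(V_n)$. Apply \eqref{raw} to $V=\sum_nV_n$ and use \eqref{tauT}. This gives $C\sigma_N(V)\geq|\Ch(c)|N\log2-d_N$ with $d\in\s$, and \eqref{omega} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{classical}]
Let $S=\sum_nS_n=\sum\Gamma\,\p a_1\cdots\p a_pVa_0$. As $\p a_pV\in\I$, the trace property gives $\varphi(S)=\varphi(\Omega(c)V)$. By Theorem \ref{main} it suffices to prove that $\varphi(T(c)-S)=0$. If $p=1$, then $T(c)=S$, which settles case 1).

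In general put $Z_n=T_n-S_n$. By Lemma \ref{pieces} this sequence satisfies \eqref{adm}. Define
\[
\xi_n=2^{-n}\sup_{t\in J_n}\max_X\|[R_t,X]\|_{p+1}^{p+1},
\]
where $X$ runs over the operators $\p a_j$ occurring in $c$. The difference $\p a_1R_t\cdots\p a_pR_t-\p a_1\cdots\p a_pR_t^p$ is a finite sum of products of uniformly bounded operators, each product containing one commutator $[R_t,\p a_j]$. Hence $\|Z_n\|_{p+1}^{p+1}\lesssim2^{-np}\xi_n$. Choose $\vartheta\in(0,1)$ with $\vartheta r+(1-\vartheta)(p+1)=1$. H\"older's inequality gives
\begin{equation}\label{Z}
|\tau(Z_n)|\leq\big(\|Z_n\|_r^r\big)^\vartheta\big(\|Z_n\|_{p+1}^{p+1}\big)^{1-\vartheta}\lesssim w_n^\vartheta\,\xi_n^{1-\vartheta}.
\end{equation}

\emph{Case 2).} By \eqref{XR}, $\|[R_t,X]\|_q^q\lesssim2^nw_n$ for $t\in J_n$. Since $p+1-q=\frac12$, the hypothesis gives $\xi_n\lesssim w_nt_n^{\eta/2}$ for some $\eta>0$. As $w_n=O(n)$, \eqref{Z} shows that $\tau(Z_n)$ is summable. So $\varphi(T(c)-S)=0$ by Lemma \ref{dyadic}. The two sufficient conditions listed in 2) are Lemma \ref{smooth}.

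\emph{Case 3).} Here $\varphi=\varphi_\theta$ with $\theta$ a Banach limit, and $(w_n)$ and $(\xi_n)$ are bounded. By Lemma \ref{dyadic}, \eqref{Z} and Jensen's inequality, $|\varphi(T(c)-S)|\lesssim\theta(\xi)^{1-\vartheta}$. It remains to prove that $\theta(\xi)=0$, and we may treat each $X=\p a_j$ separately.

Let $K=[V,X]\in\LL_{1,\infty}$. The hypothesis and the polar decomposition give $\varphi(|K|)=0$. Put
\[
\zeta_n=2^{-n}\int_0^\infty\min\{1,2^n\mu_s(K)\}^{p+1}ds .
\]
Cutting the integral at $2^{n-M}$ and $2^{n+M}$ shows that, for $n\geq M$,
\[
\zeta_n\lesssim2^{-M}+\sum_{|j|\leq M}(\Delta\sigma(|K|))_{n+j}.
\]
By shift invariance $\theta$ annihilates the sum. As $M$ is arbitrary, $\theta(\zeta)=0$.

Fix $L\geq1$, let $t\in J_n$, and let $E$ be the spectral projection of $2^nV$ for $[0,L]$. We have $\mu_s(X(1-E))\lesssim\min\{1,2^n/(Ls)\}$, and likewise for $X^*$. Therefore
\begin{equation}\label{low}
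\big\|[R_t,X]-E[R_t,X]E\big\|_{p+1}^{p+1}\lesssim2^n/L .
\end{equation}
Next, $R_t=f(2^nV)$, where $f(x)=(1-t^2+\kappa x^{-2/p})^{-1}$ and $\kappa=t^2/t_n^2\in[\frac14,1]$. Let $g$ be the product of $f$ with a fixed function in $C_c^\infty(0,\infty)$ which takes values in $[0,1]$ and equals $1$ on $[1/L,L]$. On $[0,L]$ we have $|f-g|\leq2L^{-1/p}f^{1/2}$. So \eqref{XR} gives
\begin{equation}\label{high}
\big\|E[(f-g)(2^nV),X]E\big\|_{p+1}^{p+1}\lesssim2^n/L .
\end{equation}
The derivatives of $g$ are bounded independently of $n$ and $t$. Thus $g(x)=\int\hat g(s)e^{isx}ds$ with $\int|s\hat g(s)|\,ds\leq C_L$, where $C_L$ denotes constants depending on $L$. Duhamel's formula for $[e^{is2^nV},X]$ yields
\[
\big\|E[g(2^nV),X]E\big\|_{p+1}\leq C_L\|2^nEKE\|_{p+1}.
\]
Since $\|2^nEKE\|\leq2L\|X\|$, the $(p+1)$-st power of the right side is at most $C_L2^n\zeta_n$. Together with \eqref{low} and \eqref{high}, this gives $\xi_n\leq C/L+C_L\zeta_n$, with $C$ independent of $L$. Hence $\theta(\xi)\leq C/L$ for every $L$, and so $\theta(\xi)=0$.
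\end{proof}

\section{Appendix}

Here we prove Theorem \ref{counter}. The triple is a direct sum of rescaled copies of one finite dimensional block. Fix $p\geq2$, read indices modulo $p$, and let $g(x)=|x|^{-p}$.

\medskip\noindent\emph{The block.}
Let $\Lambda=\{\pm1,\pm2,\pm3\}$. Let $\HH_0$ be the sum of $p$ copies of $\ell^2(\Lambda)$, and let $\D_0$ be multiplication by $x\in\Lambda$ on each copy. The functions $1,x^2,g$ are linearly independent on $\{1,2,3\}$, by Descartes' rule of signs. So there are even functions $h_1,h_p$ on $\Lambda$ with
\[
\sum_\Lambda h_1=\sum_\Lambda gh_1=0,\quad\sum_\Lambda x^2h_1=1,\qquad
\sum_\Lambda h_p=\sum_\Lambda x^2h_p=0,\quad\sum_\Lambda gh_p=i .
\]
For $1<j<p$ let $h_j(x)=x/28$. Then $\sum_\Lambda xh_j=1$, and $h_j$ annihilates even functions.

Let $v_j\in\HH_0$ be the vector equal to $1$ in the $j$-th copy, to $h_{j-1}$ in the $(j-1)$-st copy, and to zero elsewhere. With the inner product linear in the second variable, put $M_j(f)=\langle v_j,f(\D_0)v_{j+1}\rangle$. For real $f$,
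\[
M_j(f)=\sum_\Lambda fh_j\quad(p\geq3),\qquad M_1(f)=\overline{M_2(f)}=\sum_\Lambda f\,(h_1+\overline{h_2})\quad(p=2).
\]
In particular $M_j(1)=0$, so the $v_j$ are pairwise orthogonal. The self-adjoint operators $x_j=\langle v_j,\cdot\,\rangle v_j$ therefore satisfy $x_jx_k=0$ for $j\neq k$.

If $p$ is odd, let $\Gamma_0=1$ and $\varsigma_j=1$. If $p$ is even, let $\varsigma_1=1$ and $\varsigma_j=(-1)^j$ for $2\leq j\leq p$, and let $\Gamma_0$ act on the $j$-th copy by $(\Gamma_0v)(x)=\varsigma_jv(-x)$. In both cases $\Gamma_0\D_0=(-1)^{p+1}\D_0\Gamma_0$ and $\Gamma_0v_j=\varsigma_jv_j$. So $\Gamma_0$ commutes with each $x_j$.

\begin{lemma}\label{block}
The matrix
\[
B=\sum_{k=0}^{p-1}(-1)^{(p-1)k}\,\Gamma_0[\D_0,x_{k+1}]\cdots[\D_0,x_{k+p}]\,g(\D_0)
\]
has nonzero trace.
\end{lemma}

\begin{proof}
Write $y_j=x_{k+j}$. Since $y_jy_{j+1}=0$,
\[
[\D_0,y_1]\cdots[\D_0,y_p]=\sum_{l=0}^p(-1)^l(y_1\D_0)\cdots(y_l\D_0)(\D_0y_{l+1})\cdots(\D_0y_p).
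\]
The terms $l=0$ and $l=p$ cancel in $\Tr B$, because $\Gamma_0\D_0=(-1)^{p+1}\D_0\Gamma_0$. The others give
\[
\Tr B=\sum_{k=0}^{p-1}\sum_{l=1}^{p-1}(-1)^{(p-1)k+l}\,\varsigma_{k+1}\,M_{k+l}(x^2)\,M_{k+p}(g)\prod_{\substack{1\leq j\leq p-1\\ j\neq l}}M_{k+j}(x).
\]
For $p\geq3$ only the term $k=0$, $l=1$ is nonzero, and $\Tr B=-i$. For $p=2$ we get $\Tr B=-M_1(x^2)M_2(g)+M_2(x^2)M_1(g)=-2i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
Given a sequence $s_n\in\{0,1\}$, define
\[
\HH=\bigoplus_{n\geq1}\HH_0,\qquad\D=\bigoplus_{n\geq1}n^{1/p}\D_0,\qquad\Gamma=\bigoplus_{n\geq1}\Gamma_0,\qquad a_j=\bigoplus_{n\geq1}s_nn^{-1/p}x_j .
\]
Let $\A$ be the unital $*$-algebra generated by $a_1,\dots,a_p$. It is commutative. Each of its elements is a scalar plus a block diagonal operator whose $n$-th block is $O(n^{-1/p})$. So the commutators of $\A$ with both $\D$ and $|\D|$ are bounded. Clearly $\D$ is invertible and $V\in\LL_{1,\infty}$. Put
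\[
c=\sum_{k=0}^{p-1}(-1)^{(p-1)k}\,1\otimes c_k,\qquad c_k=a_{k+1}\otimes\cdots\otimes a_{k+p}.
\]
Since $a_ja_{j+1}=0$, we have $b(1\otimes c_k)=c_k+(-1)^pc_{k-1}$, and these terms cancel in the sum. So $c$ is a cycle. Also $\Ch(c)=0$, because $[\sgn\D,1]=0$.

On the other hand $V-|\D|^{-p}\in\LL^1$, and
\[
\Omega(c)|\D|^{-p}=\bigoplus_{n\geq1}\frac{s_n}n\,B .
\]
Group together the blocks with $2^k\leq n<2^{k+1}$ and apply Lemma \ref{dyadic}. This gives
\[
\sigma_N(\Omega(c)V)=\Tr B\sum_{n<2^N}\frac{s_n}n+O(1).
\]
If all $s_n=1$, every normalised trace takes the value $\Tr B$ on $\Omega(c)V$. This is nonzero by Lemma \ref{block}.

For the last assertion, let $s_n=1$ exactly when $(2l)!\leq\log_2n<(2l+1)!$ for some $l\geq1$. The Ces\`aro means in $N$ of $\sigma_N(\Omega(c)V)/(N\log2)$ then tend to $\Tr B$ along $N=(2l+1)!$, and to $0$ along $N=(2l)!$. Composing the Ces\`aro mean with generalised limits along these two sequences gives Dixmier traces which take the values $\Tr B$ and $0$.
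\end{proof}

\end{document}
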